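\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\cube}{\{-1,1\}^n}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Dyes}{\mathcal{D}_{\mathrm{yes}}}
\newcommand{\Dno}{\mathcal{D}_{\mathrm{no}}}

\title{Monotonicity Testing with Subcube Conditioning:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakrabarty, Chen, Ristic, Seshadhri, and Waingarten~\cite{CCRSW25} proved that $\tilde{\Theta}(n/\eps^2)$ subcube conditioning queries are necessary and sufficient to test whether a distribution on $\cube$ is monotone. We give a short, self-contained proof of both bounds, with fewer logarithmic factors.

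The original upper bound rests on the directed Talagrand inequality of Khot, Minzer, and Safra~\cite{KMS18}. We instead average the violated edges, one direction at a time, and control the growth of relative entropy by an inequality about two coins. For the lower bound, we read off the hard instances from the even and odd vertices of a regular polygon, and show that they are indistinguishable by one application of Parseval's identity.
\end{abstract}

\section{Introduction}

A distribution $p$ on $\cube$ is \emph{monotone} if changing a coordinate of $x$ from $-1$ to $1$ never decreases $p(x)$. It is \emph{$\eps$-far from monotone} if $\dtv(p,q)\ge\eps$ for every monotone distribution $q$. An \emph{$\eps$-tester} must accept in the first case and reject in the second, each with probability at least $2/3$. With independent samples alone, the cost of this task is exponential in $n$~\cite{AGPRY19}.

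The \emph{subcube conditional model}~\cite{CRS15,BC18} gives the tester more power. A query fixes the values of any set of coordinates, and the answer is a fresh sample from $p$ conditioned on those values. The main theorem of Chakrabarty, Chen, Ristic, Seshadhri, and Waingarten~\cite{CCRSW25} is that monotonicity testing has query complexity $\tilde\Theta(n/\eps^2)$ in this model. Their algorithm is simple: it picks random edges of the hypercube and checks whether the lower endpoint is the heavier one. Its analysis, however, depends on a difficult isoperimetric theorem~\cite{KMS18}. The purpose of this paper is to prove their result from textbook facts.

\subsection{Our Contributions}

\paragraph{Testing Monotonicity.} We prove the two halves of the theorem of~\cite{CCRSW25} in the following form.

\begin{theorem}[Upper Bound]\label{thm:ub}
For every $n\ge1$ and $\eps\in(0,1)$, monotonicity has an $\eps$-tester that succeeds with probability at least $0.9$ and makes $O\big((n/\eps^2)\log^2(2n/\eps)\big)$ queries. Each query is either an unconditioned sample or a sample from a one-dimensional subcube.
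\end{theorem}

Thus, like the original tester, ours runs in the coordinate oracle model of~\cite{BCSV23}. In the lower bounds, we take $n\ge1600$, assume that testers make at least one query, and write $\lambda=\ln\frac{2}{1-\eps}$.

\begin{theorem}[Lower Bound]\label{thm:lb}
For every $\eps\in(0,1)$, every adaptive $\eps$-tester for monotonicity makes $\Omega\big(n/(\lambda\eps^2\log^5 n)\big)$ subcube conditioning queries.
\end{theorem}

The factor $\lambda$ is $\Theta(1)$ for $\eps\le0.99$, and is $O(\log n)$ up to $\eps=1-1/\mathrm{poly}(n)$. Some loss as $\eps\to1$ is unavoidable, since every distribution is within $1-2^{-n}$ of uniform.

\paragraph{A Directed Entropy Inequality.} An \emph{edge in direction $i$} is a pair $e=(e^-,e^+)$ of points that differ only in coordinate $i$, with $e^-_i=-1$ and $e^+_i=1$. Its \emph{mass} and \emph{bias} under $p$ are
\[
p(e)=p(e^-)+p(e^+),\qquad b_p(e)=\frac{p(e^-)-p(e^+)}{p(e)},
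\]
where $b_p(e)=0$ if $p(e)=0$. So $p$ is monotone exactly when no edge has positive bias. Write $z_+=\max(z,0)$, and let $\KL(p\|q)=\sum_{x:p(x)>0} p(x)\ln\frac{p(x)}{q(x)}$ be the relative entropy, which is always nonnegative. The upper bound comes from the next statement.

\begin{theorem}\label{thm:entropy}
For every distribution $p$ on $\cube$, there is a monotone distribution $q$ with
\[
\KL(p\|q)\le\sum_{e}p(e)\,b_p(e)_+^2,
\]
where the sum is over all edges of the hypercube.
\end{theorem}

Its proof takes about half a page (Section~\ref{sec:proof-entropy}). It replaces both the theorem of~\cite{KMS18} and the real-valued extension of that theorem in~\cite{CCRSW25}. We neither use nor reprove those inequalities.

\paragraph{Uniformity of Monotone Distributions.} A second result of~\cite{CCRSW25} is a lower bound for testing uniformity when $p$ is known to be monotone. Our tools recover it in a few lines, and remove a factor of $\log^4 n$.

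\begin{theorem}\label{thm:unif}
For every $\eps\in(0,1)$, distinguishing the uniform distribution from monotone distributions that are $\eps$-far from it takes $\Omega\big(\sqrt n/(\lambda\eps^2)\big)$ subcube conditioning queries.
\end{theorem}

\subsection{Main Ideas}

\paragraph{The Upper Bound.} Detecting a bias $b$ takes about $1/b^2$ samples. We therefore want to show that $b_+^2$ has mean $\Omega(\eps^2/n)$ on a random edge. There is a natural way to make $p$ monotone: for $i=1,\dots,n$, equalize the two endpoints of every violated edge in direction $i$. If the $n$ steps are measured in total variation and added by the triangle inequality, one loses a factor of $n$ in the query complexity. We measure instead the relative entropy from the \emph{original} $p$ to the current distribution. Whatever the earlier steps have done, averaging an edge raises this quantity by at most $p(e)\,b_p(e)_+^2$. So the squared biases simply add up, and we never have to ask how one step affects the violations in later directions.

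The tester does not know how large the biases are. It runs $T\approx n/\eps^2$ rounds, and in round $t$ it looks for a squared bias of $t/T$. The chances that the rounds meet such an edge sum to about $T\cdot\E[b_+^2]$, so no bucketing is needed.

\paragraph{The Lower Bound.} As in~\cite{CCRSW25}, we use product distributions whose coordinate means are drawn from one of two laws with matching low moments. One law must be nonnegative, and the other must often be negative. Take the even and the odd vertices of a regular $2k$-gon, and project them onto the diameter through an even vertex. By rotational symmetry, the two projections have the same moments of order below $k$. One even vertex sticks out beyond all the odd ones, so after a shift it is the only negative point. Finally, the moments of each law are precisely the Fourier coefficients of the density of the bits seen in one coordinate.

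\subsection{Related Work}

\paragraph{Directed Isoperimetry.} The analysis in~\cite{CCRSW25} extends~\cite{KMS18} to real-valued functions by thresholding, renormalizes the nearest monotone function, and locates a good scale by two dyadic decompositions. Lee, Nadimpalli, Qiao, and Rubinfeld~\cite{LNQR26} use the resulting structural lemma to test unateness of distributions.

The closest result to Theorem~\ref{thm:entropy} that we know is the directed $L^2$-Poincar\'e inequality of Fei and Ferreira Pinto Jr.~\cite{FF25}, which they developed to study random walks on monotone sets. Applied to $\sqrt p$, it would give another route to Corollary~\ref{cor:bias}, up to a constant. It is proved by analyzing a dynamical system, following~\cite{F24}.

Repairing one direction at a time is the idea of Goldreich, Goldwasser, Lehman, Ron, and Samorodnitsky~\cite{GGLRS00}, who swap the values on a violated edge. Averaging them is the two-point case of isotonic regression. The undirected counterpart of Theorem~\ref{thm:entropy} is the tensorization of entropy, which Blanca, Chen, \v{S}tefankovi\v{c}, and Vigoda~\cite{BCSV23} used for identity testing with a coordinate oracle. Our algorithm is the edge tester of~\cite{CCRSW25} with a different schedule, a form of Levin's work investment strategy (see~\cite{BRY14}).

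\paragraph{Moment Matching.} The plan of our lower bound is that of~\cite{CCRSW25}, which builds on~\cite{CJLW21}. There the two laws come from estimates on a Vandermonde system, the distance to monotonicity from a chain decomposition, and indistinguishability from a Taylor expansion on a set of typical count vectors. We replace these three steps. Moment matching was used earlier to test nonnegativity of a Gaussian mean~\cite{JN02,BCG18}. Our two laws are the classical Chebyshev quadrature rules, shifted and scaled; see~\cite{KV17} for another use of Chebyshev nodes to match moments. Comparing mixtures through an orthogonal expansion is standard in the Gaussian setting~\cite{CL11}.

\section{Testing Monotonicity}

This section proves Theorem~\ref{thm:ub}. To draw a \emph{random edge}, sample $x\sim p$ and a uniform $i\in[n]$, and take the edge through $x$ in direction $i$. Each edge $e$ is drawn with probability $p(e)/n$. If $y$ is sampled from $p$ conditioned on this edge, then $-y_i$ has mean $b_p(e)$. The tester appears in Figure~\ref{fig:alg}.

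\begin{figure}[ht]
\begin{framed}
\noindent\textbf{Edge Tester.} Let $T=\lceil 2n/\eps^2\rceil$.
\begin{enumerate}
\item For $t=1,\dots,T$, independently:
\begin{itemize}
\item Draw a random edge $e$, and let $i$ be its direction.
\item Draw $m_t=\lceil 8(T/t)\ln(20T)\rceil$ samples $y$ from $p$ conditioned on $e$. The round rejects if the average of $-y_i$ is at least $\frac12\sqrt{t/T}$.
\end{itemize}
\item Accept if no round rejects, and reject otherwise.
\end{enumerate}
\end{framed}
\caption{The tester of Theorem~\ref{thm:ub}.}\label{fig:alg}
\end{figure}

\begin{claim}
The tester makes $O\big((n/\eps^2)\log^2(2n/\eps)\big)$ queries.
\end{claim}
\begin{proof}
The count is $\sum_{t\le T}(1+m_t)\le 2T+8T\ln(20T)\sum_{t\le T}1/t=O(T\log^2T)$.
\end{proof}

Hoeffding's inequality says that an average of $m$ independent $\pm1$ variables exceeds its mean by $s\ge0$ or more with probability at most $e^{-ms^2/2}$, and likewise for falling short. For $m=m_t$ and $s=\frac12\sqrt{t/T}$, this bound is at most $1/(20T)$.

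\begin{lemma}
A monotone $p$ is accepted with probability at least $0.9$.
\end{lemma}
\begin{proof}
Every edge has $b_p(e)\le0$, so each of the $T$ rounds rejects with probability at most $1/(20T)$.
\end{proof}

\begin{lemma}
If $p$ is $\eps$-far from monotone, it is rejected with probability at least $0.9$.
\end{lemma}
\begin{proof}
Let $Y=b_p(e)_+^2\in[0,1]$ for a random edge $e$, and let $\pi_t=\Pr[Y\ge t/T]$. Corollary~\ref{cor:bias} below gives $\E[Y]\ge2\eps^2/n$, so
\[
\sum_{t=1}^T\pi_t=\E\lfloor TY\rfloor\ge T\cdot\E[Y]-1\ge3 .
\]
With probability $\pi_t$, round $t$ draws an edge of bias at least $\sqrt{t/T}$. It then rejects with probability at least $1-1/(20T)\ge0.95$. The rounds are independent, so the tester accepts with probability at most $\prod_t(1-0.95\pi_t)\le e^{-2.85}<0.1$.
\end{proof}

\subsection{The Directed Entropy Inequality}

The tester needs only this consequence of Theorem~\ref{thm:entropy}.

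\begin{corollary}\label{cor:bias}
If $p$ is $\eps$-far from monotone, then a random edge $e$ has $\E[b_p(e)_+^2]\ge2\eps^2/n$.
\end{corollary}
\begin{proof}
Take $q$ from Theorem~\ref{thm:entropy}. Pinsker's inequality, $2\dtv(p,q)^2\le\KL(p\|q)$, gives
\[
2\eps^2\le\KL(p\|q)\le\sum_e p(e)\,b_p(e)_+^2=n\cdot\E[b_p(e)_+^2].\qedhere
\]
\end{proof}

\subsection{The proof of Theorem~\ref{thm:entropy}}\label{sec:proof-entropy}

Let $q_0=p$. For $i=1,\dots,n$, obtain the distribution $q_i$ from $q_{i-1}$ as follows. On each edge $e$ in direction $i$, replace the values $(u,v)$ at $(e^-,e^+)$ by
\begin{equation}\label{eq:avg}
\Big(\min\big\{u,\tfrac{u+v}2\big\},\ \max\big\{v,\tfrac{u+v}2\big\}\Big).
\end{equation}
That is, average them if $u>v$, and leave them alone otherwise. Since $q_i\ge q_{i-1}/2$, every $q_i$ is positive wherever $p$ is, and $\KL(p\|q_i)$ is finite.

\begin{claim}\label{clm:mono}
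The distribution $q_n$ is monotone.
\end{claim}
\begin{proof}
Step $i$ makes the distribution monotone in direction $i$. It also preserves monotonicity in any other direction $j$. Indeed, monotonicity in direction $j$ says that two direction-$i$ edges differing only in coordinate $j$ carry values $(u,v)\le(u',v')$ entrywise, where the primed edge has $x_j=1$. Both entries of~\eqref{eq:avg} are nondecreasing in $u$ and in $v$, so this relation survives.
\end{proof}

\begin{lemma}\label{lem:step}
For each $i\in[n]$,
\[
\KL(p\|q_i)-\KL(p\|q_{i-1})\le\sum_{e\text{ in direction }i}p(e)\,b_p(e)_+^2 .
\]
\end{lemma}
\begin{proof}
The left side is $\sum_{x:p(x)>0}p(x)\ln\frac{q_{i-1}(x)}{q_i(x)}$, so only the edges averaged in step $i$ contribute. Fix such an edge $e$ with $p(e)>0$, and put $b=b_p(e)$ and $c=b_{q_{i-1}}(e)>0$. The ratio $q_{i-1}/q_i$ is $1+c$ at $e^-$ and $1-c$ at $e^+$. Hence $e$ contributes $p(e)\,\phi(b,c)$, where
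\[
\phi(b,c)=\frac{1+b}2\ln(1+c)+\frac{1-b}2\ln(1-c).
\]
(A term with coefficient zero is omitted. This covers $c=1$, which forces $p(e^+)=0$ and $b=1$.)

From $\ln(1+z)\le z$ we get $\phi(b,c)\le bc$. If $b\le0$, this is at most $0$. If $b>0$, note that $\phi(b,b)-\phi(b,c)$ is the relative entropy between coins with heads probabilities $\frac{1+b}2$ and $\frac{1+c}2$, and so is nonnegative. Thus $\phi(b,c)\le\phi(b,b)\le b^2$. In both cases $\phi(b,c)\le b_+^2$.
\end{proof}

Sum Lemma~\ref{lem:step} over $i$ and use $\KL(p\|q_0)=0$. By Claim~\ref{clm:mono}, Theorem~\ref{thm:entropy} holds with $q=q_n$. This also completes the proof of Theorem~\ref{thm:ub}.\qed

\section{Lower Bound for Testing Monotonicity}

This section proves Theorem~\ref{thm:lb}. Suppose, for contradiction, that an $\eps$-tester makes at most $Q$ queries, where
\begin{equation}\label{eq:Q}
1\le Q\le\frac{n}{4800\,\lambda\eps^2k^5},\qquad k=\lceil\log_2(10n)\rceil .
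\end{equation}

\subsection{Preliminaries}\label{sec:prelim}

All our inputs are product distributions with coordinate means in $(-1,1)$. As observed in~\cite{CCRSW25}, conditioning is useless on such inputs: a query can be answered by drawing a fresh sample and overwriting the fixed coordinates. So the tester's output is a randomized function of the $Q\times n$ \emph{sample matrix}, whose rows are independent samples from the input.

Let $U$ be the uniform distribution on $\cube$. Harris's inequality~\cite{Har60} states that $\E_U[fg]\le\E_U[f]\,\E_U[g]$ when $f$ is nondecreasing and $g$ is nonincreasing.

\begin{lemma}\label{lem:far}
Let $p$ be a product distribution in which $m$ coordinates have mean $-\delta<0$. If $\delta^2m\ge600\lambda\eps^2$, then $p$ is $\eps$-far from monotone.
\end{lemma}
\begin{proof}
Ignoring one coordinate if necessary, assume that $m=2r+1$ is odd and $\delta^2m\ge300\lambda\eps^2$. Let $S(x)$ be the sum of these $m$ coordinates, and let $A=\{x:S(x)<-\tau\}$. For a monotone distribution $q$, Harris's inequality with $f=2^nq$ and $g=\mathbf 1_A$ gives $q(A)\le U(A)$. So it suffices to find $\tau$ with $p(A)-U(A)\ge\eps$.

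If $\eps>1/6$, take $\tau=\delta m/2$. Then $\delta^2m\ge8\lambda$, and Hoeffding's inequality gives $p(A)-U(A)\ge1-2e^{-\delta^2m/8}\ge\eps$.

If $\eps\le1/6$, take $\tau=0$. Then $p(A)-U(A)=F(\delta)-F(0)$, where $F(t)=\Pr[\mathrm{Bin}(m,\frac{1+t}2)>r]$ is nondecreasing. For $0\le t\le1/\sqrt m$, differentiating the binomial tail gives
\[
F'(t)=\frac m2\cdot\binom{2r}r4^{-r}\cdot(1-t^2)^r\ge\frac m2\cdot\frac1{\sqrt{2m}}\cdot\frac12\ge\frac{\sqrt m}6 .
\]
Since $6\eps/\sqrt m\le\min\{\delta,1/\sqrt m\}$, we get $F(\delta)-F(0)\ge\eps$.
\end{proof}

\subsection{The one-dimensional mean distributions}

For an angle $\theta$, let
\[
\mu(\theta)=\frac{\cos(\pi/k)-\cos\theta}{4\sqrt Q},\qquad\text{so that}\qquad|\mu(\theta)|\le\frac1{2\sqrt Q}.
\]
For $j$ uniform in $\{0,\dots,k-1\}$, let $\cA$ be the law of $\mu\big((2j+1)\pi/k\big)$, and let $\cB$ be the law of $\mu(2j\pi/k)$.

\begin{lemma}\label{lem:moments}
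The laws $\cA$ and $\cB$ satisfy the following.
\begin{itemize}
\item $\cA$ takes only nonnegative values.
\item With probability $1/k$, $\cB$ takes a fixed value $-\delta$, where $\delta\ge1/(2k^2\sqrt Q)$.
\item $\E_{\cA}[\mu^s]=\E_{\cB}[\mu^s]$ for all integers $0\le s<k$.
\end{itemize}
\end{lemma}
\begin{proof}
The angles defining $\cA$ lie in $[\pi/k,\,2\pi-\pi/k]$, where $\cos\theta\le\cos(\pi/k)$. For the second item, take $-\delta=\mu(0)$ and use $1-\cos(\pi/k)=2\sin^2(\frac{\pi}{2k})\ge2/k^2$. For the third, $\mu(\theta)^s$ is a linear combination of the functions $e^{\mathrm i\ell\theta}$ with $|\ell|\le s<k$. Those with $\ell\ne0$ average to zero over any $k$ angles equally spaced around the circle, so both moments equal the constant term.
\end{proof}

\subsection{The distributions \texorpdfstring{$\Dyes$ and $\Dno$}{Dyes and Dno}}

To draw $p\sim\Dyes$, sample $\mu_1,\dots,\mu_n$ independently from $\cA$, and let $p$ be the product distribution $p(x)=2^{-n}\prod_i(1+\mu_ix_i)$. Define $\Dno$ in the same way from $\cB$.

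\begin{lemma}\label{lem:yesno}
A draw from $\Dyes$ is always monotone. A draw from $\Dno$ is $\eps$-far from monotone with probability at least $0.9$.
\end{lemma}
\begin{proof}
Under $\Dyes$, each factor $1+\mu_ix_i$ is positive and nondecreasing. Under $\Dno$, the number $m$ of coordinates with mean $-\delta$ is distributed as $\mathrm{Bin}(n,1/k)$. By Chebyshev's inequality, $m\ge n/(2k)$ with probability at least $1-4k/n\ge0.9$. In that case~\eqref{eq:Q} gives $\delta^2m\ge n/(8k^5Q)\ge600\lambda\eps^2$, and Lemma~\ref{lem:far} applies.
\end{proof}

\subsection{Indistinguishability of \texorpdfstring{$\Dyes$ and $\Dno$}{Dyes and Dno}}\label{sec:indist}

\begin{lemma}\label{lem:indist}
The laws of the sample matrix under $p\sim\Dyes$ and under $p\sim\Dno$ are within $0.1$ in total variation.
\end{lemma}
\begin{proof}
In each case the $n$ columns are independent and identically distributed. Under $\Dyes$, the density of a column with respect to the uniform distribution on $\{-1,1\}^Q$ is
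\begin{equation}\label{eq:density}
f_{\cA}(z)=\E_{\cA}\Big[\prod_{t=1}^Q(1+\mu z_t)\Big]=\sum_{I\subseteq[Q]}\E_{\cA}\big[\mu^{|I|}\big]\prod_{t\in I}z_t .
\end{equation}
Under $\Dno$ it is the analogous $f_{\cB}$. By Cauchy--Schwarz, Parseval's identity, and Lemma~\ref{lem:moments},
\[
\big(\E_z|f_{\cA}-f_{\cB}|\big)^2\le\sum_{s\ge k}\binom Qs\big(\E_{\cA}[\mu^s]-\E_{\cB}[\mu^s]\big)^2
\le\sum_{s\ge k}\frac{Q^s}{s!}\cdot\frac4{(4Q)^s}\le4\cdot4^{-k}.
\]
So the two column laws are at distance $\frac12\E_z|f_{\cA}-f_{\cB}|\le2^{-k}$. Total variation is subadditive over independent columns, and $n2^{-k}\le0.1$.
\end{proof}

By Lemma~\ref{lem:yesno}, the tester accepts with probability at least $2/3$ under $\Dyes$, and at most $1/3+0.1$ under $\Dno$. The gap exceeds $0.1$, contradicting Lemma~\ref{lem:indist}. This proves Theorem~\ref{thm:lb}.\qed

\section{Testing Uniformity of Monotone Distributions}

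We prove Theorem~\ref{thm:unif} by applying the usual second moment method (see~\cite{IS03}) to the instances of~\cite{CCRSW25}. Suppose that a tester makes at most $Q$ queries, where $1\le Q\le\sqrt n/(120000\,\lambda\eps^2)$. Let $\delta=1/(10\sqrt Q)$. Let $p$ be the product distribution whose means are, independently, $\delta$ with probability $1/\sqrt n$ and $0$ otherwise. It is always monotone.

By Chebyshev's inequality, the number $m$ of nonzero means is at least $\sqrt n/2$ with probability at least $1-4/\sqrt n\ge0.9$. In that case $\delta^2m\ge600\lambda\eps^2$. By Lemma~\ref{lem:far}, the reflection $x\mapsto p(-x)$ is then $\eps$-far from the monotone distribution $U$, and hence so is $p$.

Expanding as in~\eqref{eq:density}, the density $f$ of a column satisfies
\[
\E_z[f^2]=1+\frac1n\sum_{s\ge1}\binom Qs\delta^{2s}=1+\frac{(1+\delta^2)^Q-1}n\le1+\frac{0.02}n .
\]
The density of the whole sample matrix therefore has variance at most $e^{0.02}-1<0.04$. By Cauchy--Schwarz, the matrix is within $0.1$ of uniform in total variation. But the tester accepts $U$ with probability at least $2/3$, and accepts the random $p$ with probability at most $1/3+0.1$. This is a contradiction.\qed

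\end{document}
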